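# Universal Estabrook–Wahlquist Prolongations for Hyperbolic Equations, and the Recovery of the Equation from its Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the universal prolongation algebra, at every jet order, of any system $u_{xy}=f(x,y,u,u_x,u_y)$. It is a subspace of finite codimension in the sum of two free Lie algebras, one for each family of characteristics, with an explicitly computable bracket. For $u_{xy}=f(u)$ this identifies the algebras that Finley and McIver left unidentified, and solves the prolongation equations of their largest ideal.

We then show that the algebra determines the equation. If the two characteristic systems have rank two and are bracket-generating, every abstract isomorphism of universal algebras comes from a unique formal equivalence of the systems. Isomorphisms of suitable subalgebras of finite codimension likewise come from formal Bäcklund transformations. For the sine-Gordon equation we obtain the full automorphism group at every order.

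## I. Universal Algebras for Coverings

The sine-Gordon equation is the oldest source of Bäcklund transformations, and it has remained a standard test for methods of finding them. In the method of Estabrook and Wahlquist [1], or in the language of coverings [2], one adds vector fields $F$ and $G$, acting on a space of pseudopotentials, to the total derivatives. One then requires that

$$[D_x+F,\;D_y+G]=0 \tag{1.1}$$

hold on the equation. The Taylor coefficients of $F$ and $G$, subject only to the relations this forces, generate a universal Lie algebra.

For $u_{xy}=f(u)$, special solutions of Eq. (1.1) were found by Shadwick [3], Dodd and Gibbon [4] and Hoenselaers [5]. Finley and McIver [6] distinguished three ideals $\mathcal K_1,\mathcal K_2,\mathcal K_3$ describing the equation, with algebras $\mathfrak A_1,\mathfrak A_2,\mathfrak A_3$. They integrated the prolongation equations for the first two and related the answers by a gauge transformation. They left open the equations for $\mathcal K_3$ and the identification of all three algebras. They also expected such algebras to characterize classes of related equations.

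Identification has been more successful for evolution equations, beginning with van Eck's treatment of the KdV equation [7]. Igonin [8], and Igonin and Manno [9], defined algebras of all jet orders by generators and relations, and described them for equations such as KdV and Krichever–Novikov. Igonin also obtained a necessary condition for a Bäcklund transformation: the two algebras must have isomorphic subalgebras of finite codimension.

On the hyperbolic side, the *characteristic* algebra of the sine-Gordon equation is known [10], but it is a different and much smaller object. Darboux integrable systems are known to be quotients of products by a finite-dimensional group [11]. We know of no earlier determination of the algebras of Ref. 6, and of no theorem recovering an equation from its abstract prolongation algebra.

Sections II–IV construct the universal algebra for hyperbolic systems at all orders, and Section V identifies the three algebras of Ref. 6. The main result, Theorem 4 of Section VI, recovers the equation from the algebra. Section VII applies it to $u_{xy}=f(u)$.

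Several ideas are borrowed. Kapranov [12] classified formal connections by the isotropy algebra of a free Lie algebroid. We use two such algebroids, which form a matched pair in the sense of Mokri [13]. The result resembles a lattice in a product of two trees [14], and our reconstruction is an infinite-dimensional relative of the quotient construction of Ref. 11.

We work throughout with formal power series at one point, over $\mathbb K=\mathbb R$ or $\mathbb C$. No convergence is claimed.

## II. The Prolongation Problem for a Hyperbolic Equation

Let $\mathcal O=\mathbb K[[z_1,\dots,z_n]]$, with maximal ideal $\mathfrak m$. Write $\Theta$ for the formal vector fields and $T=\mathbb K^n$ for the tangent space at the origin.

A *frame* $S$ consists of fields $X_1,\dots,X_r,Y_1,\dots,Y_s\in\Theta$, with $r,s\ge2$, and functions $a_{ij}^k,b_{ij}^k\in\mathcal O$ such that

$$[X_i,Y_j]=\sum_k a_{ij}^kX_k+\sum_k b_{ij}^kY_k . \tag{2.1}$$

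We also require that the fields and their iterated brackets span $T$ at the origin. The fields need not be independent, so the coefficients are part of the data.

Let $T_+\subseteq T$ be spanned by the values of the $X_i$ and their iterated brackets. Define $T_-$ in the same way from the $Y_j$. We call the frame *scalar* if $r=s=2$, and *bracket-generating* if $T_+=T_-=T$.

For any Lie algebra $L$, put $\Theta_L=\Theta\ltimes L[[z]]$. A *prolongation with values in $L$* is a choice of lifts $\hat X_i=X_i+A_i$ and $\hat Y_j=Y_j+B_j$ in $\Theta_L$ that again satisfy Eq. (2.1). The *gauge transformations* are the $\mathcal O$-linear automorphisms $e^{\operatorname{ad}g}$ of $\Theta_L$, with $g\in\mathfrak mL[[z]]$. They form a group $\mathcal G(L)$, by the Campbell–Hausdorff formula.

The two characteristic distributions of any hyperbolic second-order equation for one function give a scalar frame [15]. To treat higher orders explicitly, consider

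$$u_{xy}=f(x,y,u,u_x,u_y),$$

where $u$ may have several components. Write $u_i=\partial_x^iu$ and $\bar u_j=\partial_y^ju$. For $k,l\ge1$ take $z=(x,y,u,u_1,\dots,u_k,\bar u_1,\dots,\bar u_l)$, centred at any point. On functions of $z$ we have

$$D_x=X+u_{k+1}P,\qquad D_y=Y+\bar u_{l+1}Q,\qquad P=\partial/\partial u_k,\quad Q=\partial/\partial\bar u_l ,$$

with sums over components understood.

Let $F$ be affine in $u_{k+1}$ and $G$ affine in $\bar u_{l+1}$, with coefficients depending on $z$. Every solution of Eq. (1.1) of finite order has this form once $k$ and $l$ are large. The coefficients define lifts of $X,P,Y,Q$, and the left side of Eq. (1.1) becomes

$$[\hat X+u_{k+1}\hat P,\;\hat Y+\bar u_{l+1}\hat Q]+(D_y^lf)\,\hat Q-(D_x^kf)\,\hat P . \tag{2.2}$$

In the first bracket, $u_{k+1}$ and $\bar u_{l+1}$ are treated as constants.

Expression (2.2) is affine in each of $u_{k+1}$ and $\bar u_{l+1}$, and it vanishes when $F=G=0$. Its coefficients therefore give relations (2.1) between the families $(X,P)$ and $(Y,Q)$. Equation (1.1) says exactly that the lifts obey the same relations.

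Repeated brackets of $P$ with $X$, and of $Q$ with $Y$, span all the $\partial/\partial u_i$ and $\partial/\partial\bar u_j$, including $\partial/\partial u$. So this is a frame.

When $f=f(u)$ we follow Ref. 6 in omitting $x$ and $y$ and expanding about the origin. The values $k=0$ and $l=0$ are then also allowed. We obtain scalar frames $S^{k,l}(f)$, with

$$X=\sum_{i=0}^{k-1}u_{i+1}\partial_{u_i}+\sum_{j=1}^{l}(D_y^{j-1}f)\,\partial_{\bar u_j},\qquad
Y=\sum_{j=0}^{l-1}\bar u_{j+1}\partial_{\bar u_j}+\sum_{i=1}^{k}(D_x^{i-1}f)\,\partial_{u_i},$$

$$[X,Y]=(D_x^kf)P-(D_y^lf)Q,\qquad [X,Q]=[P,Y]=[P,Q]=0 . \tag{2.3}$$

## III. The Algebra $\mathfrak U$

Let $\mathfrak F_+$ and $\mathfrak F_-$ be the free Lie algebras on the *symbols* $X_i$ and $Y_j$ respectively, graded by length. We use two standard facts [16].

- Subalgebras of free Lie algebras are free (Shirshov–Witt). In particular, two linearly independent elements generate a subalgebra freely, and so do not commute.
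- The free Lie algebra on $X,P$ is the direct sum of $\mathbb KP$ and an ideal freely generated by the $(\operatorname{ad}P)^mX$, $m\ge0$ (Lazard).

Put $\mathfrak L_\pm=\mathcal O\otimes\mathfrak F_\pm$ and $\mathfrak L=\mathfrak L_+\oplus\mathfrak L_-$. Let $\alpha:\mathfrak L\to\Theta$ be the $\mathcal O$-linear map that replaces symbols by vector fields.

The Appendix shows that $\mathfrak L$ has a Lie bracket that extends those of $\mathfrak F_\pm$, satisfies Eq. (2.1), and obeys

$$[\zeta,\varphi\zeta']=\varphi[\zeta,\zeta']+\alpha(\zeta)(\varphi)\,\zeta'\qquad(\varphi\in\mathcal O).$$

It is computed recursively from these rules and the Jacobi identity. The Appendix also proves the estimate

$$[\mathfrak F_+^{\le d},\mathfrak F_-^{\le e}]\subseteq\mathcal O\,\mathfrak F_+^{\le d}+\mathcal O\,\mathfrak F_-^{\le e}, \tag{3.1}$$

and shows that every prolongation extends uniquely to an $\mathcal O$-linear homomorphism $\tau:\mathfrak L\to\Theta_L$ lifting $\alpha$.

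Let $C_+=\sum\mathcal OX_i$ and $C_-=\sum\mathcal OY_j$, inside $\mathfrak L$. An *equivalence* of frames is a pair of isomorphisms $\mathcal O\to\mathcal O'$ and $\mathfrak L\to\mathfrak L'$ that respects the module structures, the brackets and $\alpha$, and carries $\{C_+,C_-\}$ to $\{C'_+,C'_-\}$. Concretely, it is a change of variables, together with invertible linear substitutions within each family, that turns one system (2.1) into the other. When the fields are independent at the origin, it is just a formal diffeomorphism preserving the pair of characteristic distributions.

The elements $\zeta\in\mathfrak L$ with $\alpha(\zeta)(0)=0$ form a subalgebra, in which $\mathfrak m\mathfrak L$ is an ideal. The quotient is

$$\mathfrak U=\mathfrak U(S)=\{\zeta_++\zeta_-\in\mathfrak F_+\oplus\mathfrak F_-\;:\;\alpha(\zeta_+)(0)+\alpha(\zeta_-)(0)=0\}. \tag{3.2}$$

Its bracket is the bracket of $\mathfrak L$, with the coefficients evaluated at $z=0$. An equivalence of frames induces an isomorphism of these algebras.

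Let $\ell_\pm(\zeta)$ be the degree of $\zeta_\pm$, taken to be $0$ when $\zeta_\pm=0$. Equation (3.1) gives

$$[\zeta,\zeta']_\pm=[\zeta_\pm,\zeta'_\pm]+\big(\text{terms of degree}\le\max(\ell_\pm(\zeta),\ell_\pm(\zeta'))\big). \tag{3.3}$$

Set $\mathfrak U_\pm=\mathfrak U\cap\mathfrak F_\pm$. These are subalgebras of $\mathfrak F_\pm$, so they are free. The map $\zeta\mapsto\alpha(\zeta_+)(0)$ sends $\mathfrak U$ onto $T_+\cap T_-$, with kernel $\mathfrak U_+\oplus\mathfrak U_-$. Finally, $T_++T_-=T$, because $\alpha(\mathfrak L)$ contains all iterated brackets of the fields. We have proved the following.

**Theorem 1.** *The algebra $\mathfrak U$ has codimension $n$ in $\mathfrak F_+\oplus\mathfrak F_-$. Its subalgebras $\mathfrak U_\pm$ are free, of codimension $\dim T_\pm$ in $\mathfrak F_\pm$. As a vector space,*

$$\mathfrak U=\mathfrak U_+\oplus V\oplus\mathfrak U_-,\qquad V\cong T_+\cap T_- . \tag{3.4}$$

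## IV. Gauge Transformations and the General Solution

Let $\tau$ be a prolongation, and let $\tau(\zeta)_0$ denote the $L$-part of $\tau(\zeta)$ at $z=0$. The vector fields attached to elements of $\mathfrak U$ vanish at the origin. Hence

$$\rho_\tau:\mathfrak U\to L,\qquad\rho_\tau(\zeta)=\tau(\zeta)_0 ,$$

is a homomorphism, and gauge transformations leave it unchanged. We show that it is the only invariant.

**The radial gauge.** Let $\mathbf e=\sum z_i\partial_i$. For each $h\in\mathfrak mL[[z]]$ there is exactly one $g\in\mathfrak mL[[z]]$ with

$$e^{\operatorname{ad}g}(\mathbf e+h)=\mathbf e . \tag{4.1}$$

Indeed, the part of degree $d$ of this equation reads $d\,g_d=h_d+\cdots$, where the omitted terms are brackets of parts of lower degree. If $h$ takes values in a subalgebra, then so does $g$.

**A universal prolongation.** Pass to the completion $\hat{\mathfrak L}=(\mathfrak F_+\oplus\mathfrak F_-)[[z]]$. The bracket, $\alpha$ and every $\tau$ extend to it by continuity. Since $T_++T_-=T$, we can choose $\zeta_i\in\mathfrak L$ with $\alpha(\zeta_i)=\partial_i$. With $\mathfrak N=\ker\alpha\subset\hat{\mathfrak L}$ we then have

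$$\hat{\mathfrak L}=\mathfrak N\oplus\bigoplus_i\mathcal O\zeta_i,\qquad\mathfrak N/\mathfrak m\mathfrak N=\mathfrak U .$$

Put $\varepsilon=\sum z_i\zeta_i$. For $\nu\in\mathfrak N$ we have $[\varepsilon,\nu]=\sum z_i[\zeta_i,\nu]\in\mathfrak m\mathfrak N$. So $\operatorname{ad}\varepsilon$ acts on $\mathfrak m^d\mathfrak N/\mathfrak m^{d+1}\mathfrak N$ as multiplication by $d$. By completeness, $\operatorname{ad}\varepsilon$ is invertible on $\mathfrak m\mathfrak N$, while $\operatorname{ad}\varepsilon+1$ and $\operatorname{ad}\varepsilon+2$ are invertible on $\mathfrak N$. This has three consequences.

1. Each element of $\mathfrak U$ has a unique lift to $\mathfrak N$ that commutes with $\varepsilon$. These lifts form a copy of $\mathfrak U$, and $\mathfrak N=\mathfrak U[[z]]$.
2. Each $\partial_i$ has a unique lift $\nabla_i$ with $[\varepsilon,\nabla_i]=-\nabla_i$.
3. The brackets $[\nabla_i,\nabla_j]$ and $[\nabla_i,\mathfrak U]$ lie in $\mathfrak N$ and have eigenvalues $-2$ and $-1$. They therefore vanish.

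Sending $\nabla_i$ to $\partial_i$ thus gives an isomorphism

$$\tau^0:\hat{\mathfrak L}\to\Theta_{\mathfrak U},\qquad\rho_{\tau^0}=\mathrm{id}. \tag{4.2}$$

It sends $\varepsilon$ to $\mathbf e$, because $\varepsilon-\sum z_i\nabla_i$ lies in $\mathfrak m\mathfrak N$ and commutes with $\varepsilon$.

Now let $\tau$ be any prolongation. By Eq. (4.1), exactly one gauge transformation achieves $\tau(\varepsilon)=\mathbf e$. After it, $\tau(\nabla_i)-\partial_i$ is a power series homogeneous of degree $-1$, hence zero. The image of $\mathfrak U$ consists of series of degree $0$, that is, of constants. So $\tau$ is obtained from $\tau^0$ by applying $\rho_\tau$ to the coefficients. This proves:

**Theorem 2.** *Every prolongation of $S$ with values in $L$ has the form $e^{\operatorname{ad}g}\circ\rho\circ\tau^0$, for a unique $g\in\mathfrak mL[[z]]$ and a unique homomorphism $\rho:\mathfrak U\to L$. Every pair $(g,\rho)$ occurs. Thus $\mathfrak U$ is the universal algebra for prolongations modulo gauge transformations.*

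We shall need a refinement when $T_-=T$. The $\zeta_i$ can then be chosen in $\mathfrak L_-$. By Eq. (3.1), the module $\mathfrak M_d=(\mathfrak F_+^{\le d}\oplus\mathfrak F_-)[[z]]$ is stable under each $\operatorname{ad}\zeta_i$, and it contains the $\zeta_i$. The invertibility statements therefore hold for $\mathfrak M_d\cap\mathfrak N$ as well, so the unique lifts above can be found inside $\mathfrak M_d$. For this choice,

$$\tau^0(\mathfrak M_d)=\Theta\oplus\{\zeta\in\mathfrak U:\ell_+(\zeta)\le d\}[[z]]\qquad(d\ge0). \tag{4.3}$$

## V. The Algebras $\mathfrak A_1$, $\mathfrak A_2$ and $\mathfrak A_3$

Write $\mathfrak U^{k,l}(f)$ for the algebra of $S^{k,l}(f)$, and put $p=u_1$, $q=\bar u_1$. The prolongation equation of Ref. 6 is

$$[F,G]=qF_u-pG_u+f(u)(F_p-G_q),\qquad F=F(u,p),\quad G=G(u,q). \tag{5.1}$$

The ideal $\mathcal K_1$ adds the conditions $F_u=G_q=0$, the ideal $\mathcal K_2$ adds $F_p+G_q=0$, and $\mathcal K_3$ adds nothing. By definition, homomorphisms $\mathfrak A_i\to L$ are the formal $L$-valued solutions for $\mathcal K_i$.

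We compare these with Theorem 2, using the formal Frobenius theorem. It says that commuting lifts of some of the coordinate fields can be gauged to those fields, uniquely up to a gauge transformation depending only on the remaining coordinates.

- For $S^{0,0}$, the prolongations are the solutions of Eq. (5.1) that are affine in $p$ and $q$. One gauge transformation, and only one, turns $(\hat P+\hat Q)/2$ into $\partial_u$. This normalization is $F_p+G_q=0$, a condition that by itself forces $F$ and $G$ to be affine.
- For $S^{1,0}$, a unique gauge transformation gives $\hat P=\partial_p$ and $\hat Q=\partial_u$. Equations (2.3) then become Eq. (5.1) with $F_u=G_q=0$.
- For $S^{1,1}$, the gauge $\hat P=\partial_p$, $\hat Q=\partial_q$ turns Eqs. (2.3) into Eq. (5.1). An arbitrary $g(u)\in uL[[u]]$ remains. So the solutions correspond to pairs consisting of a homomorphism $\mathfrak U^{1,1}\to L$ and a sequence of elements of $L$.

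These correspondences are natural in $L$, and so they identify the algebras.

**Theorem 3.** *For every $f$,*

$$\mathfrak A_2\cong\mathfrak U^{0,0}(f),\qquad\mathfrak A_1\cong\mathfrak U^{1,0}(f),\qquad\mathfrak A_3\cong\mathfrak U^{1,1}(f)*\mathfrak F_\infty ,$$

*where $*$ is the free product and $\mathfrak F_\infty$ is free of countably infinite rank.*

In $S^{0,0}$ we have $\alpha(X)=\alpha(Y)=0$ and $\alpha(P)=\alpha(Q)=\partial_u$. Put $E_m=(\operatorname{ad}P)^mX$, $J_m=(\operatorname{ad}Q)^mY$ and $R=P-Q$. Lazard's decomposition and Eq. (2.3) give

$$\mathfrak A_2=\mathrm{Free}(E_0,E_1,\dots)\oplus\mathbb KR\oplus\mathrm{Free}(J_0,J_1,\dots), \tag{5.2}$$

$$[R,E_m]=E_{m+1},\qquad[R,J_m]=-J_{m+1},\qquad[E_i,J_j]=f^{(i+j)}(0)\,R . \tag{5.3}$$

This lowest case can also be read off from Kac's construction of the maximal graded algebra with a given local part [17].

The solution for $\mathcal K_3$ can be written out as well. Expand $F=\sum F_i(u)p^i/i!$ and $G=\sum G_j(u)q^j/j!$. Equation (5.1) becomes

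$$[F_i,G_j]=\delta_{j1}\partial_uF_i-\delta_{i1}\partial_uG_j+f\,(\delta_{j0}F_{i+1}-\delta_{i0}G_{j+1}). \tag{5.4}$$

Use the remaining $g(u)$ to make $G_1=0$. The equations with $i=1$ or $j=1$ are then linear differential equations, whose general solution is

$$F=E+\int_0^uf(v)\,e^{-v\operatorname{ad}R}N_2\,dv+pR+\sum_{i\ge2}\frac{p^i}{i!}K_i,$$

$$G=e^{-u\operatorname{ad}R}\Big(J+\int_0^uf(v)\,e^{v\operatorname{ad}R}K_2\,dv+\sum_{j\ge2}\frac{q^j}{j!}N_j\Big). \tag{5.5}$$

The other equations in (5.4) are relations among the constants $E,J,R,K_i,N_j$. They form a presentation of $\mathfrak U^{1,1}(f)$, whose structure is given by Theorem 1.

## VI. Recovery of the Equation from its Algebra

**Theorem 4.** *Let $S$ be a scalar, bracket-generating frame, and let $S'$ be any frame. Every isomorphism of Lie algebras $\phi:\mathfrak U(S)\to\mathfrak U(S')$ is induced by exactly one equivalence $S\to S'$.*

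The map $\phi$ is not assumed to respect any filtration, topology or set of generators. We recover first the two free subalgebras, then the two characteristic planes, and finally the manifold. Primes mark objects belonging to $S'$.

### Step 1. The two free subalgebras

This step holds for arbitrary frames. Identify the two algebras by means of $\phi$.

The function $\ell'_+$ is unbounded on $\mathfrak U$. By Eq. (3.4) it is unbounded on one of $\mathfrak U_\pm$. After renaming the two families of $S$, we may suppose it is unbounded on $\mathfrak U_+$. We claim that it vanishes on $\mathfrak U_-$.

Suppose that $\eta\in\mathfrak U_-$ has $\ell'_+(\eta)>0$. Write

$$\{\zeta\in\mathfrak U:\ell_-(\zeta)\le\ell_-(\eta)\}=\mathfrak U_+\oplus W,\qquad\dim W<\infty .$$

Let $\mu(d)$ be the maximum of $\ell'_+$ on the finite-dimensional space $\mathfrak U_+^{\le d}=\mathfrak U\cap\mathfrak F_+^{\le d}$. Then $\mu(d)\to\infty$. Take $d$ so large that $\ell_+\le d$ on $W$, and that $\mu(d)$ exceeds both $\ell'_+(\eta)$ and all values of $\ell'_+$ on $W$. Choose $\xi\in\mathfrak U_+^{\le d}$ with $\ell'_+(\xi)=\mu(d)$.

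Equation (3.3) for $S$ puts $[\xi,\eta]$ in $\mathfrak U_+^{\le d}\oplus W$. Hence $\ell'_+([\xi,\eta])\le\mu(d)$.

On the other hand, the leading terms of $\xi$ and $\eta$ in $\mathfrak F'_+$ have different degrees, so they do not commute. Equation (3.3) for $S'$ gives $\ell'_+([\xi,\eta])=\mu(d)+\ell'_+(\eta)$. This is a contradiction.

So $\mathfrak U_-\subseteq\mathfrak U'_-$. It follows that $\ell'_-$ is unbounded on $\mathfrak U_-$, and the same argument gives $\mathfrak U_+\subseteq\mathfrak U'_+$. Exchanging the two frames shows that each of $\mathfrak U'_\pm$ lies in one of $\mathfrak U_\pm$. Since $\mathfrak U_+\cap\mathfrak U_-=0$, we conclude that

$$\phi(\mathfrak U_\pm)=\mathfrak U'_\pm . \tag{6.1}$$

### Step 2. The two characteristic planes

This step is modelled on Cohn's theorem that a free Lie algebra of rank two has only linear automorphisms [18]. Put

$$\mathfrak c_\pm=\{\zeta\in\mathfrak U:\ell_\pm(\zeta)\le1\}.$$

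Since $T_+=T$, the projection $\mathfrak U\to\mathfrak F_-$ is onto, with kernel $\mathfrak U_+$. Together with Eq. (3.3) and induction on the degree, this gives

$$\dim\mathfrak c_-/\mathfrak U_+=2,\qquad[\mathfrak U_+,\mathfrak c_-]\subseteq\mathfrak c_-,\qquad\mathfrak c_-\ \text{generates}\ \mathfrak U . \tag{6.2}$$

By Eq. (6.1), the space $\phi(\mathfrak c_-)$ has the same three properties relative to $\mathfrak U'_+\subset\mathfrak U'$.

Choose a basis $\xi,\eta$ of $\phi(\mathfrak c_-)$ modulo $\mathfrak U'_+$. Subtracting a multiple of one from the other if necessary, we can make their leading terms $\bar\xi,\bar\eta\in\mathfrak F'_-$ linearly independent. Let these have degrees $d$ and $e$. They freely generate a graded subalgebra $H\subseteq\mathfrak F'_-$.

The second property in (6.2), with induction on the length of a bracket, shows that $\mathfrak U'_++\mathrm{Lie}(\xi,\eta)$ is a subalgebra. By the third property it is all of $\mathfrak U'$.

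Let $w$ be a nonzero Lie polynomial in two variables of weights $d$ and $e$, and let $w_0$ be its part of highest weight. By Eq. (3.3), the leading term of $w(\xi,\eta)_-$ is $w_0(\bar\xi,\bar\eta)\ne0$. So $H$ is the span of the leading terms of the projection of $\mathfrak U'$ to $\mathfrak F'_-$. It has the same codimension as that projection, and this codimension is finite.

Let $d_1,\dots,d_c$ be the degrees of a homogeneous basis of $\mathfrak F'_-/H$. Comparing Hilbert series of enveloping algebras, by the Poincaré–Birkhoff–Witt theorem, gives

$$1-s't=(1-t^d-t^e)\prod_{i=1}^c(1-t^{d_i}).$$

The left side is nonzero at $t=1$. Therefore $c=0$, and then $s'=2$ and $d=e=1$.

It follows that $\phi(\mathfrak c_-)=\mathfrak c'_-$. It also follows that $\mathfrak U'$ projects onto $\mathfrak F'_-$, which means that $T'_-\subseteq T'_+$. The same argument applies with the signs exchanged. Hence $S'$ is scalar and bracket-generating, and

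$$\phi(\mathfrak c_\pm)=\mathfrak c'_\pm . \tag{6.3}$$

### Step 3. The manifold

Call an isomorphism $\hat{\mathfrak L}\to\Theta_{\mathfrak U}$ a *trivialization* if it extends a prolongation with $\rho=\mathrm{id}$. Call a pair of trivializations $(\tau_+,\tau_-)$ *adapted* if $\tau_\pm(\hat{\mathfrak L}_\pm)=\Theta_{\mathfrak U_\pm}$. Such pairs exist, by Eq. (4.3) with $d=0$ and its mirror image.

Each $\tau_\pm$ is unique up to $\mathcal G(\mathfrak U_\pm)$. To see this for $\tau_-$, take $\varepsilon\in\mathfrak m\mathfrak L_-$ as in Eq. (4.3). Then $\tau_-(\varepsilon)-\mathbf e$ lies in $\mathfrak m\mathfrak U_-[[z]]$. So the transformation to the radial gauge lies in $\mathcal G(\mathfrak U_-)$, and it turns $\tau_-$ into $\tau^0$.

The group $\mathcal G(\mathfrak U_\mp)$ preserves $\Theta\oplus\mathfrak c_\pm[[z]]$. Equation (4.3) with $d=1$ therefore gives, for every adapted pair,

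$$\tau_\mp(\hat{\mathfrak L}_\mp+C_\pm)=\Theta\oplus\mathfrak c_\pm[[z]] . \tag{6.4}$$

Fix a complement $V$ as in Eq. (3.4). By Theorem 2, $\tau_+=e^{\operatorname{ad}g}\tau_-$ for some $g$. Solving degree by degree gives a unique factorization

$$e^{\operatorname{ad}g}=e^{\operatorname{ad}g_+}\,e^{\operatorname{ad}v}\,e^{\operatorname{ad}g_-},\qquad g_\pm\in\mathfrak m\mathfrak U_\pm[[z]],\quad v\in\mathfrak mV[[z]].$$

Hence there is *exactly one* adapted pair for which $\tau_+=e^{\operatorname{ad}v}\tau_-$ with $v$ taking values in $V$. We call it the normalized pair.

The components of $v$ are coordinates. To prove this, take $t\in T$, and choose $\xi\in\mathfrak F_+$ and $\eta\in\mathfrak F_-$ whose vector fields both equal $t$ at the origin. Then $\xi-\eta\in\mathfrak U$, and

$$\tau_-(\xi)_0-\tau_-(\eta)_0=\xi-\eta,\qquad\tau_-(\eta)_0\in\mathfrak U_-,\qquad\tau_-(\xi)_0-dv_0(t)=\tau_+(\xi)_0\in\mathfrak U_+ .$$

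So $dv_0(t)\equiv\xi-\eta$ modulo $\mathfrak U_+\oplus\mathfrak U_-$. Thus $dv_0:T\to V$ is inverse to the isomorphism in Eq. (3.4).

Use $v$ to identify $\mathcal O$ with the formal functions on $V$, and use $\tau_-$ to identify $\hat{\mathfrak L}$ with $\Theta_{\mathfrak U}$. Since $C_\pm=(\hat{\mathfrak L}_\mp+C_\pm)\cap\hat{\mathfrak L}_\pm$, Eq. (6.4) yields

$$C_+=\big(\Theta\oplus\mathfrak c_+[[v]]\big)\cap e^{-\operatorname{ad}v}\,\Theta_{\mathfrak U_+},\qquad
C_-=\Theta_{\mathfrak U_-}\cap e^{-\operatorname{ad}v}\big(\Theta\oplus\mathfrak c_-[[v]]\big). \tag{6.5}$$

The right sides involve only the Lie algebra $\mathfrak U$ and its subspaces $\mathfrak U_\pm$, $\mathfrak c_\pm$ and $V$.

Make the same construction for $S'$, with $V'=\phi(V)$. By Eqs. (6.1) and (6.3), $\phi$ carries one model (6.5) onto the other. Since $C_+$ and $C_-$ generate $\mathfrak L$, this is an equivalence, and it induces $\phi$.

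Conversely, any equivalence inducing $\phi$ carries the normalized pair of $(S,V)$ to that of $(S',V')$, by uniqueness. It must therefore be the equivalence just constructed. This proves Theorem 4. ∎

### Bäcklund transformations

Take a prolongation with values in $\operatorname{Der}\mathbb K[[w_1,\dots,w_d]]$. Its lifted fields satisfy Eq. (2.1) in the variables $(z,w)$. If they form a frame $\tilde S$, we call it a *covering* of $S$. A *formal Bäcklund transformation* between two frames is an equivalence between a covering of one and a covering of the other.

The mixed brackets for $\tilde S$ are given by the same recursion as those for $S$, with coefficients depending only on $z$. So $\mathfrak U(\tilde S)$ is the subalgebra $\mathfrak h\subseteq\mathfrak U(S)$ of elements whose images vanish at $w=0$. It has codimension $d$.

Every subalgebra of finite codimension arises in this way. This follows from Theorem 2 and the realization theorem [19]: a subalgebra of codimension $d$ in any Lie algebra over $\mathbb K$ is the isotropy algebra at the origin of an action by formal vector fields in $d$ variables.

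Suppose that $S$ is bracket-generating. Then $\dim\tilde T_\pm=n+\dim\mathfrak U_\pm/(\mathfrak h\cap\mathfrak U_\pm)$. So $\tilde S$ is bracket-generating exactly when $\mathfrak h+\mathfrak U_+=\mathfrak h+\mathfrak U_-=\mathfrak U$. Applying Theorem 4 to $\tilde S$ gives a converse, in the present setting, to Igonin's necessary condition.

**Corollary.** *Let $S$ be scalar and bracket-generating, and let $S'$ be any frame. Let $\mathfrak h\subseteq\mathfrak U(S)$ and $\mathfrak h'\subseteq\mathfrak U(S')$ be subalgebras of finite codimension, with $\mathfrak h+\mathfrak U_+=\mathfrak h+\mathfrak U_-=\mathfrak U(S)$. Every isomorphism $\mathfrak h\to\mathfrak h'$ is induced by a unique equivalence of the corresponding coverings, and hence by a formal Bäcklund transformation between $S$ and $S'$.*

### Why bracket generation is needed

Consider $S^{k,k}(0)$ with $k\ge1$. Here $\mathfrak F_+$ and $\mathfrak F_-$ commute, and all the fields are independent of $u$. The elements $\xi\in\mathfrak F_\pm$ whose value at the origin is a multiple $\chi(\xi)\partial_u$ form a subalgebra $H_\pm$, on which $\chi$ is a nonzero character. We have

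$$\mathfrak U^{k,k}(0)=\{(\xi,\eta)\in H_+\times H_-:\chi(\xi)+\chi(\eta)=0\}.$$

Each $H_\pm$ has finite codimension in Lazard's ideal, so it is free of countably infinite rank. A linear change of its free generators makes $\chi$ equal to $1$ on the first and $0$ on the others. These algebras are therefore isomorphic for all $k\ge1$, although the frames have different dimensions.

Frames that keep $x$ or $y$ as a coordinate, as in the general construction of Section II, also fall outside Theorem 4, because $x$ and $y$ are characteristic integrals. Theorems 1 and 2, and Step 1, still apply to them.

## VII. Further Consequences for the (Generalized) sine-Gordon Equation

Let $f$ be analytic at $0$. Call $f$ *exponential* if $f=ce^{\gamma u}$, where $c$ or $\gamma$ may vanish. We first check the hypothesis of Theorem 4, by a variant of the classical calculation of characteristic integrals [20].

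**Lemma.** *If $f$ is not exponential, every $S^{k,l}(f)$ is bracket-generating.*

*Proof.* By symmetry it suffices to treat $T_+$. Brackets of $P$ with $X$ give $\partial_{u_k},\dots,\partial_{u_1},\partial_u$. So we must show that $\partial_u$ and $Z=\sum_{j\le l}(D_y^{j-1}f)\,\partial_{\bar u_j}$ are bracket-generating at the origin of the space $(u,\bar u_1,\dots,\bar u_l)$.

Take the least $l$ for which this fails. Nagano's theorem [21] states that a Lie algebra of analytic vector fields has an integral manifold through every point. By minimality of $l$, the integral manifold through the origin is a graph $\bar u_l=\Phi(u,\bar u_1,\dots,\bar u_{l-1})$.

Tangency of $\partial_u$ makes $\Phi$ independent of $u$. Tangency of $Z$ gives

$$D_y^{l-1}f=\sum_{j=1}^{l-1}\Phi_{\bar u_j}\,D_y^{j-1}f .$$

If $l=1$, this says that $f=0$. If $l\ge2$, differentiate with respect to $\bar u_{l-1}$ and set $\bar u_1=\dots=\bar u_{l-1}=0$. The result is $f_u=\Phi_{\bar u_1\bar u_{l-1}}(0)\,f$. In both cases $f$ is exponential. ∎

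**Theorem 5.** *Let $f$ and $\tilde f$ be analytic at $0$. Suppose either that $k=0$ and $f\ne0$, or that $k\ge1$ and $f$ is not exponential. The isomorphisms $\mathfrak U^{k,k}(f)\to\mathfrak U^{k,k}(\tilde f)$ are exactly those induced by*

$$u'=bu,\qquad D'_x=\lambda D_x,\qquad D'_y=\kappa D_y,\qquad\tilde f(bu)=\lambda\kappa b\,f(u), \tag{7.1}$$

*with nonzero constants $b,\lambda,\kappa$, possibly combined with $x\leftrightarrow y$. In particular, the abstract algebra determines $f$ up to a rescaling of its argument and of its values. For $f=\sin u$ and every $k\ge0$,*

$$\operatorname{Aut}\mathfrak U^{k,k}\cong\{\pm1\}\times(\mathbb K^*\rtimes\mathbb Z_2).$$

*Proof.* The frame $S^{k,k}(f)$ is bracket-generating, by the Lemma if $k\ge1$ and trivially if $k=0$. By Theorem 4 it is enough to find all equivalences. Identify the two frames by one of them. After an exchange of $x$ and $y$, we have $C'_\pm=C_\pm$.

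We first show that $P'$ is a multiple of $P$. Write $P'=\varphi X+\psi P$. By Eq. (2.3) for the second frame, $[C_-,P']\subseteq\mathcal OP'+C_-$. If $\varphi\ne0$, bracketing with $Q$ and with $Y$ gives

$$Q(\psi/\varphi)=0,\qquad Y(\psi/\varphi)=D_x^kf .$$

Then $u_{k+1}-\psi/\varphi$ is annihilated by the fields $Y$ and $Q$ of $S^{k+1,k}(f)$. These two fields are bracket-generating: by the Lemma if $k\ge1$, and because they are $f\partial_{u_1}$ and $\partial_u$ if $k=0$. So the same expression is annihilated by $\partial/\partial u_{k+1}$, which is absurd. Hence $\mathcal OP'=\mathcal OP$, and likewise $\mathcal OQ'=\mathcal OQ$.

Now write $X'=\lambda X+\mu P$ and $Y'=\kappa Y+\nu Q$, where $\lambda$ and $\kappa$ are units. The brackets $[X',Y']$ and $[X',Q']$ have no $X$-component, so $Y'\lambda=Q'\lambda=0$. Since $T_-=T$, the function $\lambda$ is constant. In the same way $\kappa$ is constant.

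Suppose $k=0$, and write $u'=U(u)$. From $\alpha(X')=\alpha(Y')=0$ we get $\mu=\nu=0$. Also $P'=P/U_u$ and $Q'=Q/U_u$. The relation $[P',Q']=0$ in $\mathfrak L$ forces $U_{uu}=0$, so $U=bu$. The relation for $[X',Y']$ is then the last equation of (7.1).

Suppose $k\ge1$. Repeated brackets of $P'$ with $X'$ show that $\partial_{u'_1},\dots,\partial_{u'_k}$ lie in the module spanned by $\partial_{u_1},\dots,\partial_{u_k}$. They are independent at the origin, so they span it. The same holds for the barred variables. Hence $u'=U(u)$, and

$$\bar u'_1=Y'u'=\kappa U_u\bar u_1,\qquad\tilde f(U)=X'\bar u'_1=\lambda\kappa\,(U_{uu}u_1\bar u_1+U_uf).$$

Again $U=bu$, and the last equation of (7.1) holds. Applying $X'$ repeatedly gives $u'_i=\lambda^ibu_i$, and then $X'u'_k=0$ gives $\mu=0$. Similarly $\bar u'_j=\kappa^jb\bar u_j$ and $\nu=0$.

Conversely, each transformation (7.1) preserves Eqs. (2.3). For $f=\tilde f=\sin u$, the condition in (7.1) is $b=\pm1$ and $\lambda\kappa=1$, which gives the stated group. ∎

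The case $k=0$ concerns the algebra $\mathfrak A_2$ itself. Its structure also settles the question pursued in the last section of Ref. 6. Following a suggestion of Fialowski, that section seeks a version of $\mathfrak A_2$ for which the generators form a vector-space basis.

**Proposition.** *For $f=\sin u$, no quotient of $\mathfrak A_2$ has the images of $R$, $E_m$ and $J_m$ $(m\ge0)$ as a basis.*

*Proof.* Put $e_m=E_m+E_{m+2}$ and $j_m=J_m+J_{m+2}$. By Eq. (5.3), the span of the $e_m$ is stable under $\operatorname{ad}R$ and commutes with every $J_m$. By Eq. (5.2) and the Poincaré–Birkhoff–Witt theorem, the ideal it generates lies in $\mathfrak U_+$. The ideal generated by the $j_m$ similarly lies in $\mathfrak U_-$. These two ideals intersect trivially, so they commute.

Suppose that $\mathfrak B$ is a quotient of the stated kind. Let $I_+$ and $I_-$ be the images of the two ideals. As a module over $\mathbb K[\operatorname{ad}R]$, the algebra $\mathfrak B$ is the direct sum of $\mathbb KR$ and two free modules of rank one, spanned by the $E_m$ and by the $J_m$.

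We have $[J_1,[E_0,e_0]]=-e_1$. This would be impossible if $[E_0,e_0]$ were a combination of $R$ and the $E_m$ alone. So $I_+$ has rank two, and hence finite codimension. The same is true of $I_-$.

Consequently some nonzero combination $e$ of the $e_m$ lies in $I_+\cap I_-$. It commutes with $I_++I_-$ and with all the $J_m$.

Modulo $I_++I_-$, we have $(\operatorname{ad}R)^2=-1$ on the span of the $E_m$ and $J_m$, and $[J_0,J_1]$ commutes with $R$. Thus $[J_0,J_1]\equiv\gamma R$ for some $\gamma$. If $\gamma=0$, then $J_1=[E_0,[J_0,J_1]]\equiv0$, and so $R=[E_0,J_1]\equiv0$.

In either case $R\in\mathbb K[J_0,J_1]+I_++I_-$, where the first summand is the line spanned by the bracket. Hence $[R,e]=0$. This contradicts the freeness of the module spanned by the $E_m$. ∎

In particular, the algebra $\mathfrak B_2$ of Ref. 6 does not exist if its brackets are finite linear combinations of the generators. The Proposition makes no assertion about completions that allow infinite sums.

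## Appendix: Technical Details of the Construction of $\mathfrak L$

Let $\mathcal D$ be the associative algebra generated by $\mathcal O$ and the symbols $X_i,Y_j$, subject to Eq. (2.1) and to $[X_i,\varphi]=X_i(\varphi)$, $[Y_j,\varphi]=Y_j(\varphi)$. Take as letters the symbols and a $\mathbb K$-basis of $\mathfrak m$. Use as reduction rules the multiplication table of that basis, together with

$$X_i\varphi\to\varphi X_i+X_i(\varphi),\qquad Y_j\varphi\to\varphi Y_j+Y_j(\varphi),$$

$$Y_jX_i\to X_iY_j-\sum_ka_{ij}^kX_k-\sum_kb_{ij}^kY_k .$$

Compare words first by their number of symbols, then by length, and then lexicographically by the types of their letters, with $\varphi<X<Y$. This partial order is compatible with multiplication and has no infinite descending chains. Each rule decreases it.

Bergman's diamond lemma [22] states that the irreducible words then form a basis, provided all overlaps resolve. The overlaps $\varphi\psi\chi$, $X_i\varphi\psi$ and $Y_j\varphi\psi$ resolve by associativity and the Leibniz rule. The only other overlap is $Y_jX_i\varphi$. Its two reductions differ by the function

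$$\Big([X_i,Y_j]-\sum_ka_{ij}^kX_k-\sum_kb_{ij}^kY_k\Big)(\varphi),$$

which is zero because the vector fields satisfy Eq. (2.1).

So $\mathcal D$ is a free left $\mathcal O$-module on the products of a word in the $X_i$ with a word in the $Y_j$. In particular it contains $\mathfrak L=\mathfrak L_+\oplus\mathfrak L_-$, and $[\zeta,\varphi]=\alpha(\zeta)(\varphi)$ for $\zeta\in\mathfrak L$.

We prove Eq. (3.1) inside $\mathcal D$, by induction on $d+e$. The case $d=e=1$ is Eq. (2.1). Otherwise, by symmetry, suppose that $\xi=[\xi_1,\xi_2]\in\mathfrak F_+$ has degree $d=d_1+d_2$, and let $\eta\in\mathfrak F_-^{\le e}$. Then

$$[\xi,\eta]=[\xi_1,[\xi_2,\eta]]-[\xi_2,[\xi_1,\eta]] . \tag{A1}$$

By induction, $[\xi_2,\eta]\in\mathcal O\mathfrak F_+^{\le d_2}+\mathcal O\mathfrak F_-^{\le e}$. Bracketing the first summand with $\xi_1$ gives an element of $\mathcal O\mathfrak F_+^{\le d}$. Bracketing the second gives an element of $\mathcal O\mathfrak F_+^{\le d_1}+\mathcal O\mathfrak F_-^{\le e}$, again by induction. The other term of Eq. (A1) is treated in the same way. This proves Eq. (3.1), and shows that $\mathfrak L$ is closed under the bracket.

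Finally, given a prolongation, define $\tau$ on $\mathfrak F_\pm$ by freeness and extend it $\mathcal O$-linearly. It lifts $\alpha$. By the Leibniz rule, the defect $\tau[\zeta,\zeta']-[\tau\zeta,\tau\zeta']$ is therefore $\mathcal O$-bilinear. It vanishes on $\mathfrak F_+\times\mathfrak F_+$, on $\mathfrak F_-\times\mathfrak F_-$ and on the pairs $(X_i,Y_j)$. The same induction, using Eq. (A1), shows that it vanishes everywhere. So $\tau$ is a homomorphism, and it is unique because the symbols generate $\mathfrak L$.
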